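\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{construction}[lem]{Construction}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{definitioni}{Definition}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
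\newcommand{\D}{\mathbf{D}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\ov}{\overline}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1. #2.}}

\title{Geometric coverings of rigid spaces as pro-\'etale local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achinger, Lara and Youcis proved that the geometric coverings of a connected rigid space form a tame infinite Galois category, and asked whether they are the local systems of some pro-\'etale topology. We prove tameness for larger categories, in which only one compact family of paths per affinoid has to lift. Each of these categories, theirs included, is the category of local systems for a topology on pro-\'etale spaces. This topology can be generated by finite covering families on curves, and also on all spaces without boundary after a canonical enlargement of the category. For affinoids of dimension at least two over an algebraically closed field of positive residue characteristic, no topology generated by finite families gives the original category.
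\end{abstract}

\maketitle

\section{Introduction}

The theory of coverings of a connected Noetherian scheme due to Bhatt and Scholze \cite{BS} has two halves. Geometric coverings form a tame infinite Galois category, and they are exactly the locally constant sheaves for the pro-\'etale topology. The first statement produces a fundamental group, and the second makes it accessible to descent.

For a rigid space $X$ over a non-archimedean field $K$, the first half is the main theorem of Achinger, Lara and Youcis \cite[Theorem 5.4.1]{ALY}, which extends work of de~Jong \cite{dJ}. Their category $\Cov_X$ consists of the \'etale and partially proper maps which lift geometric arcs on every smooth curve mapping to $X$, over every extension of $K$. In a footnote to their introduction they leave open whether the second half has an analogue. In \cite{ALY2} they identify the local systems for the topology of \cite{Sch} with a subcategory of $\Cov_X$, namely the maps which are \'etale locally disjoint unions of finite \'etale ones.

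In this article we prove both halves, for $\Cov_X$ and for larger categories. We use a ring-theoretic form of geometric arcs, called \emph{test paths}, which can be put in families.

\begin{definitioni}[See Definitions \ref{def:test} and \ref{def:ample}]
Let $\cA$ be a class of test paths in $X$. We write $\Cov^\cA_X$ for the category of \'etale and partially proper $X$-spaces which lift the paths in $\cA$. The class $\cA$ is \emph{ample} if, locally on $X$, one compact family of paths in $\cA$ joins all points to finitely many classical points. It is \emph{bounded} if, locally on $X$, all its paths are pieced together from one compact family of paths in $\cA$.
\end{definitioni}

We always have $\Cov_X\subseteq\Cov_X^\cA$. The class of all test paths is ample, and for it equality holds. Let $X_\cA$ be the site of pro-\'etale $X$-spaces whose covers are the pro-\'etale covers along which the paths in $\cA$ lift piecewise. This imitates the topologies on schemes which are defined by lifting valuation rings (see e.g.\ \cite{BM}).

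\begin{thmi}[See Theorems \ref{thm:loc} and \ref{thm:tame}]\label{A}
Let $X$ be a rigid $K$-space and let $\cA$ be an ample class of test paths.
\begin{enumerate}[(a)]
\item There is an equivalence $\Cov^\cA_X\simeq\Loc(X_\cA)$ with the category of locally constant sheaves of sets. If $\cA$ is bounded, this remains true when only finite covering families are allowed.
\item If $X$ is connected and $\ov x$ is a geometric point, then $(\Cov^\cA_X,F_{\ov x})$ is a tame infinite Galois category.
\item If $X$ is moreover quasi-compact and quasi-separated, then the fundamental group of this category is topologically generated by a compact subset.
\end{enumerate}
\end{thmi}

For the class of all test paths, (b) is the theorem of \cite{ALY}, with a proof which does not use the Bertini argument of the appendix there, and (a) answers the question above. Part (c) may be compared with the finite generation of tame fundamental groups in \cite{AHLS}. Here wild ramification is allowed, so finite generation is false.

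The main point in (a) is that all the coverings become constant simultaneously on a \emph{quasi-compact} pro-\'etale space surjecting onto a given affinoid. One would like such a space to detect the coverings as well. In other words, one would like the topology to be \emph{finitary}, i.e.\ generated by finite families, as the usual pro-\'etale topologies are. Call a test path \emph{interior} if it avoids the boundary of the curve which carries it, and write $\Cov_X^\dagger$ for the corresponding category.

\begin{thmi}[See Corollary \ref{cor:examples}]\label{B}
If $\dim X\leq1$, then $\Cov_X$ is the category of local systems of a finitary pro-\'etale topology. If $X$ has no boundary, then in any dimension the same holds for $\Cov^\dagger_X\supseteq\Cov_X$, and this is a tame infinite Galois category when $X$ is connected.
\end{thmi}

The second statement applies to analytifications of varieties, to Stein spaces, and to spaces which are proper in the sense of Kiehl. Our last result shows that the enlargement is strict in general, and that it cannot be avoided.

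\begin{thmi}[See Theorem \ref{thm:nogo} and Corollary \ref{cor:strict}]\label{C}
Suppose that $K$ is algebraically closed of positive residue characteristic, and let $X$ be an affinoid of dimension at least two. Then $\Cov_X$ is not the category of local systems of any finitary topology between the \'etale and the pro-\'etale topology. Moreover, $\Cov_X\subsetneq\Cov_X^\cA$ for every ample bounded class $\cA$, and such classes exist. On an open polydisc of dimension at least two one has $\Cov\subsetneq\Cov^\dagger$.
\end{thmi}

We do not decide whether $\Cov_X$ itself comes from a finitary topology in dimension at least two over other fields, in particular in residue characteristic zero.

Defining coverings by path lifting follows Brazas \cite{Bra} and \cite{ALY}, and the descent argument in \S\ref{ss:loc} is modeled on \cite[\S5.1]{BS}. Theorem~\ref{C} uses towers of Abhyankar's covers of the affine line \cite{Abh}. Wild covers were first used to separate classes of geometric coverings in \cite{ALY2}.

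\section{Preliminaries}

We keep the conventions of \cite{ALY}. Thus $[X]$ is the Berkovich space of $X$, and $\D$ is the closed unit disc, with coordinate $\zeta$. We fix a pseudouniformizer $\varpi\in K$. Compact spaces are Hausdorff, and sets of paths carry the topology of uniform convergence. A property of a path holds \emph{piecewise} if it holds after subdividing $[0,1]$ into finitely many closed intervals.

\subsection{Light maps}

A continuous map is \emph{light} if its fibers are totally disconnected.

\begin{lem}\label{lem:light}
Let $\pi\colon M\to N$ be a light map of compact spaces.
\begin{enumerate}[(a)]
\item A lift over $[0,1)$ of a path in $N$ extends to $[0,1]$.
\item An ultrafilter of paths in $M$ converges if its image in $N$ does. In particular, the lifts of a compact set of paths form a compact set.
\end{enumerate}
\end{lem}

\begin{proof}
As $\pi$ is closed with profinite fibers, each $m\in M$ has arbitrarily small neighborhoods $W$ which are clopen in $\pi^{-1}(O)$ for some open $O\ni\pi(m)$. For (a), take for $m$ a cluster point of the lift. A tail of the lift lies in $\pi^{-1}(O)$ and meets $W$, so it lies in $W$. For (b), let $\lambda$ be the pointwise limit and take $m=\lambda(t)$. There is an interval $J$ around $t$ such that almost all paths send $J$ into $\pi^{-1}(O)$ and $t$ into $W$. These send $J$ into $W$, so $\lambda$ is continuous and the convergence is uniform.
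\end{proof}

We call a local homeomorphism $E\to S$ \emph{constant} if $E\simeq\Sigma\times S$ for a set $\Sigma$. If $S=[0,1]$ and $E$ is Hausdorff, this holds if and only if every section over a half-open interval extends to its closure.

\begin{lem}\label{lem:transport}
Let $E\to\Lambda\times[0,1]$ be a local homeomorphism of Hausdorff spaces which is constant over every slice $\{\lambda\}\times[0,1]$. Then lifting the slices gives a homeomorphism $E|_{\Lambda\times\{0\}}\times[0,1]\to E$.
\end{lem}

\begin{proof}
A lift of one slice is covered by finitely many sections over boxes. Consecutive ones agree near the slice, so they glue to a section over $O\times[0,1]$ for a neighborhood $O$ of $\lambda$. The map is therefore a continuous bijection between local homeomorphisms to the same base.
\end{proof}

If a finite group $\Gamma$ acts on a Hausdorff space $M$, then paths in $M/\Gamma$ lift to $M$ with any prescribed initial point \cite[Theorem II.6.2]{Bre}. By concatenation, so do maps from $[0,1)$. This applies to finite \'etale covers and to finite surjections from an irreducible curve to a disc, as both are dominated by such quotient maps.

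\subsection{Splitting hulls}\label{ss:sharp}

For a ring $B$, choose a transfinite composition $B\to B^\sharp$ of universal splitting algebras of monic polynomials, such that every monic polynomial over $B^\sharp$ splits. Any map from $B$ to a ring over which monic polynomials split extends to $B^\sharp$. The completed residue field of a multiplicative seminorm on $B^\sharp$ is algebraically closed.

The extensions of a multiplicative seminorm to a universal splitting algebra form one orbit of the symmetric group. By transfinite induction, a continuous path of multiplicative seminorms on $B$ therefore lifts to $B^\sharp$. For a Banach algebra $B$, we write $\cM(B^\sharp)$ for the compact space of multiplicative seminorms lying over the Berkovich spectrum $\cM(B)$. The map $\cM(B^\sharp)\to\cM(B)$ is light and surjective.

\subsection{\'Etale maps and curves}

A \emph{curve} is a separated rigid space of dimension at most one over a non-archimedean extension $L$ of $K$. A path in it is \emph{simple} if it is piecewise injective or constant. Lifts of simple paths along light maps are simple.

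Following \cite[Chapter 6]{Ber}, for a Banach $K$-algebra $R$ we use the continuous map
\[
\Phi\colon\cM(R\langle\zeta\rangle)\times[0,1]\to\cM(R\langle\zeta\rangle),\qquad |f(\Phi(x,r))|=\max_k|\partial_kf(x)|\,r^k,
\]
where the $\partial_k$ are the divided derivatives in $\zeta$. It commutes with change of $R$. A \emph{segment} is a path $t\mapsto\Phi(x,(1-t)r_0+tr_1)$. It is a simple path in one fiber over $\cM(R)$.

We shall use the following known facts.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $Y$ is \'etale and partially proper over an affinoid, then $[Y]$ is locally compact and Hausdorff. Each of its points has an affinoid neighborhood which is finite \'etale over an affinoid neighborhood of its image \cite[\S3.3 and \S3.6]{ALY}.
\item\label{R2} An \'etale map of affinoids is, over the members of a finite affinoid cover of the target, an open immersion followed by a finite \'etale map \cite[Lemma 2.2.8]{Hub96}.
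\item\label{R3} A quasi-compact open subset of an affinoid which contains all rank one points is everything \cite[Theorem 4.3]{Hub93}.
\item\label{R4} If $W$ is a quasi-compact open in a curve, then $[W]$ has finite topological boundary (see \cite[proof of Lemma 5.2.10]{ALY}). So a simple path lies in $[W]$ on a finite union of closed intervals.
\item\label{R5} Let $L$ be algebraically closed. A non-constant map of connected smooth $L$-curves is piecewise injective on every arc (\cite[Lemma 3.6.8]{CTT}, \cite[\S2.3.1]{Tem}). By normalization, any map from a curve to $\D_L$ therefore sends a simple path to a path which is piecewise a reparametrized segment.
\item\label{R6} On a short terminal piece of an arc in a smooth curve, the functions $\log|u|$, for $u$ a unit, are affine functions of one strictly monotone parameter. Indeed, over an algebraically closed field such a piece lies in a disc or, without its endpoints, is the skeleton of an open annulus (\cite[Chapter 4]{Ber}, \cite[\S3]{CTT}).
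\end{enumerate}
We write $\partial C$ for the boundary of an affinoid curve $C$ relative to $L$. For any finite map $C\to\D_L$ it is the preimage of the Gauss point \cite[\S2.5]{Ber}. We say that $X$ has \emph{no boundary} if it is separated and every $x\in[X]$ has an affinoid neighborhood with a closed embedding in some $\D^n$ which sends $x$ into the open unit polydisc.

Finally, recall from \cite[Definition 5.2.2]{ALY} that an \'etale and partially proper map $Y\to X$ is a \emph{geometric covering} if the following holds for every smooth curve $C\to X$: a lift to $[Y_C]$ over $[0,1)$ of an injective path in $[C]$ extends to $[0,1]$.

\section{Families of geometric paths}

In this section we replace geometric arcs by objects which vary in families, and we construct the compact families needed later.

\subsection{Families of geometric points}

\begin{definition}
A \emph{family} in $X$ consists of an affinoid $V$ over an extension of $K$ with a $K$-morphism $V\to X$, an $\cO(V)$-algebra $B$, a compact space $S$, and multiplicative seminorms $|\cdot|_s$ on $B$ for $s\in S$. These are required to restrict to points of $[V]$, and $s\mapsto|b|_s$ must be continuous for all $b\in B$. We denote the family by $S$ and say that it is \emph{based on} $V$. It is \emph{geometric} if all the completed residue fields $\cH(s)$ are algebraically closed.
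\end{definition}

For an affinoid $W$ \'etale over $V$, let $W_S$ be the set of pairs consisting of $s\in S$ and a multiplicative seminorm on $B\otimes_{\cO(V)}\cO(W)$ which extends $|\cdot|_s$ and restricts to a point of $[W]$. It is compact for the topology of pointwise convergence. For an affinoid open $W'\subseteq W$, the space $W'_S$ is the preimage of $[W']$. Gluing defines a compact space $W_S$ for every quasi-compact separated \'etale $W\to V$.

For $W\to X$ separated and \'etale, let $W_S$ be the union of the $W'_S$ over the quasi-compact opens $W'\subseteq W\times_XV$. A \emph{lift} of $S$ to $W$ is a continuous section of one of the $W'_S$. If $W\to X$ is partially proper, then $W_S$ is locally compact and Hausdorff, and the map $W_S\to[W\times_XV]$ is proper.

Suppose that $S$ is geometric. Then the fiber of $W_S$ over $s$ is the set of lifts of $\Spa\cH(s)\to X$ to $W$. As continuous bijections of compact spaces are homeomorphisms, $W\mapsto W_S$ commutes with fiber products. For the same reason, a \emph{morphism} of geometric families (compatible maps $S'\to S$, $V'\to V$ and $B\to B'$) gives $W_{S'}=W_S\times_SS'$. Two geometric families over $S$ are \emph{equivalent} if they are linked by a chain of morphisms which are the identity on $S$.

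\begin{lem}\label{lem:lochomeo}
Let $S$ be a geometric family. If $W'\to W$ is a finite \'etale map of affinoids \'etale over $V$, then $W'_S\to W_S$ is a finite covering. If $Y\to X$ is \'etale and partially proper, then $Y_S\to S$ is a local homeomorphism.
\end{lem}

\begin{proof}
Let $w\in W_S$ lie over $s$. The fiber of $\cO(W')$ at $w$ is $\cH(s)^n$. By approximation and clearing a denominator, we find $g\in B\otimes\cO(W')$ whose $n$ components have distinct absolute values. The absolute values of the roots of the characteristic polynomial of $g$ vary continuously on $W_S$, so they stay distinct on a compact neighborhood of $w$. Over it they cut $W'_S$ into $n$ disjoint compact sets, each mapping bijectively. The second assertion follows from \ref{R1}.
\end{proof}

\subsection{Test paths}

\begin{definition}\label{def:test}
A \emph{test path} in $X$ is a geometric family over $[0,1]$ which is equivalent to one based on an affinoid curve $C$, with simple underlying path in $[C]$. It is \emph{interior} if one can arrange that this path avoids $\partial C$.

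Classes $\cA$ of test paths are always assumed stable under equivalence, reparametrization, and restriction to subintervals. We let $\Cov_X^\cA$ be the category of \'etale and partially proper maps $Y\to X$ such that $Y_\gamma$ is constant for all $\gamma\in\cA$. For the class of interior test paths we write $\Cov_X^\dagger$.
\end{definition}

\begin{rem}\label{rem:normalize}
Up to equivalence, we may replace the ring $B$ of a path by its completion for $\max_t|\cdot|_t$, or by $B^\sharp$. We may replace $V$ by an affinoid open $V'$ containing the path, and $B$ by $B\otimes\cO(V')$. We may also assume that the ground field $L$ of $C$ is algebraically closed. Indeed, a map $L^\sharp\to B^\sharp$ sends the path to the profinite set $\cM(L^\sharp)$, hence to a point, so the completion of $B^\sharp$ is an algebra over the completion of $\ov L$.
\end{rem}

\begin{prop}\label{prop:compare}
If $\cA$ is the class of all test paths, then $\Cov_X^\cA=\Cov_X$.
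\end{prop}

\begin{proof}
Let $Y\in\Cov_X$ and let $\gamma$ be a test path based on $C$. Consider a section of $Y_\gamma$ over a half-open interval. It extends as soon as it has a cluster point over the missing endpoint. By properness, it suffices to show that its image $\mu$ in $[Y_C]$ converges. After shrinking the interval, the underlying path is constant or injective. In the first case $\mu$ is constant.

In the second case, choose a finite normal extension $L'/L$ such that the normalization $\widetilde C$ of $(C_{L'})_{\rm red}$ is smooth \cite[Theorem 3.3.6]{Con}, and lift $\mu$ to $L'$. Normalization is an isomorphism away from finitely many points, so a tail of $\mu$ lifts to $Y_{\widetilde C}$. Its projection to $[\widetilde C]$ extends to an injective path by Lemma~\ref{lem:light}. As $Y\in\Cov_X$, the lift converges, and so does $\mu$.

Conversely, let $Y\in\Cov^\cA_X$, and let $\mu$ be a lift over $[0,1)$ of an injective path in a smooth curve $C\to X$. By \ref{R4} we may assume that $C$ is affinoid. Put $M=\cM(\cO(C)^\sharp)$. The map $Y_M\to[Y_C]$ is a transfinite composition of quotients by finite groups, so $\mu$ lifts to $Y_M$. By Lemma~\ref{lem:light}, the projection of this lift to $M$ extends to $[0,1]$, and it defines a test path $\gamma$. Since $Y_\gamma$ is constant, $\mu$ extends.
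\end{proof}

\begin{lem}\label{lem:etalelift}
Let $\{W_j\to W\}$ be an \'etale cover of separated \'etale $X$-spaces. A lift of a test path to $W$ lifts piecewise to the $W_j$.
\end{lem}

\begin{proof}
Pull everything back to the curve $C$. By \ref{R2} and \ref{R4}, after subdividing we may assume that $W$ is affinoid and that the cover is a quasi-compact open $W'$ of a finite \'etale $Z\to W$. By Lemma~\ref{lem:lochomeo}, the part of $Z_\gamma$ over the given lift is a finite union of sections. By \ref{R4}, each of them lies in $W'_\gamma$ on a finite union of closed intervals. These intervals cover $[0,1]$, hence so do the non-degenerate ones.
\end{proof}

\subsection{Ample and bounded classes}

A \emph{compact family of $\cA$-paths} is a geometric family over $\Lambda\times[0,1]$, with $\Lambda$ compact, whose slices lie in $\cA$.

\begin{definition}\label{def:ample}
The class $\cA$ is \emph{ample} (resp.\ \emph{bounded}) if $X$ is covered by affinoid opens $U$ for which there is a compact family of $\cA$-paths, based on an affinoid open $U'\supseteq U$, with property (1) (resp.\ (2)):
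\begin{enumerate}[(1)]
\item the starting points cover $[U]$, and the endpoints lie over finitely many classical points;
\item every $\cA$-path based on $U$ is piecewise equivalent to a reparametrized piece of a member of the family.
\end{enumerate}
\end{definition}

Both properties pass to affinoid opens of $U$. All our families come from the following construction.

\begin{construction}\label{cons:family}
Let $U=\Spa(A)$ be an affinoid and $R$ a Banach $K$-algebra. Let $E$ be a quotient of $A\hot R\langle\zeta\rangle$ by a closed ideal, and suppose that $E$ is finite over $R\langle\zeta\rangle$. For $s\in\cM(R)$ we obtain a curve $C_s=\Spa(E\hot_R\cH(s))\to U$, finite over $\D_{\cH(s)}$.

Let $\cL$ be a compact set of paths in $\cM(R\langle\zeta\rangle)$, each of which is a simple path in one fiber over $\cM(R)$. By Lemma~\ref{lem:light}, the set $\Lambda$ of their lifts to $\cM(E^\sharp)$ is compact. So $\Lambda\times[0,1]$ is a geometric family based on $U$. A member lying over $s$ is a test path on $C_s$. To see this, invert in $E^\sharp$ the elements of $R$ which do not vanish at $s$, and complete.
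\end{construction}

\begin{prop}\label{prop:ample}
The class of all test paths is ample. If $X$ has no boundary, then so is the class of interior test paths.
\end{prop}

\begin{proof}
Let $U=\Spa(A)$ be an affinoid open, embedded in $\D^n$ with coordinates $z_1,\dots,z_n$. We treat the irreducible components separately, so assume that $A$ is a domain. By \cite[\S6.1.2, Theorem 1]{BGR}, there is a finite surjection $\varphi\colon U\to\D^d$ given by $d$ components of an automorphism of $\D^n$. After a translation this automorphism fixes the origin, so that $|\varphi_i|\leq\max_j|z_j|$. Apply Construction~\ref{cons:family} to
\[
R=K\langle a_1,\dots,a_d\rangle,\qquad E=A\langle a_1,\dots,a_d,\zeta\rangle/(\varphi_i-a_i\zeta).
\]
For $\cL$ take, in each fiber, the arc which runs from $\zeta=1$ through the Gauss point to $\zeta=0$. All endpoints lie over the finite set $\varphi^{-1}(0)$.

Let $x\in[U]$ and $s=\varphi(x)$. Then $x$ is a point of $C_s$ over $\zeta=1$. The curve $C_s$ is cut out by $d$ equations in a space of pure dimension $d+1$, so $x$ lies on a one-dimensional component. This component surjects onto the disc. Hence the arc lifts to $C_s$ with initial point $x$, and then to $\cM(E^\sharp)$. This proves the first assertion.

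For the second, let $r<1$ lie in $|\ov K{}^\times|$ and keep only those $s$ with $|a_i(s)|\leq r$ for all $i$. The starting points still cover $U\cap\{\max_j|z_j|\leq r\}$. The same equations define a curve over $U$ which is finite over the disc $|\zeta|\leq1/r$, so the paths are interior. If $X$ has no boundary, these subsets cover $X$.
\end{proof}

\begin{prop}\label{prop:bounded}
\begin{enumerate}[(a)]
\item If $\dim X\leq1$, then the class of all test paths is bounded.
\item If $X$ is affinoid or has no boundary, then the class of interior test paths is bounded.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $U=\Spa(A)$ be an affinoid open and choose a finite map $U\to\D$. Apply Construction~\ref{cons:family} with $R=K$, $E=A$, and $\cL$ the set of all segments. By \S\ref{ss:sharp} and Remark~\ref{rem:normalize}, a test path based on $U$ is equivalent to a path in $\cM(A^\sharp)$. By \ref{R5}, this path piecewise lifts a reparametrized segment.

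(b) Suppose first that $X=\Spa(A)$ is closed in $\D^n$, with coordinates $z_1,\dots,z_n$.

\step{1}{Countably many families}
For $m\geq1$ let $R_m=K\langle c_{ijk},c'_\nu\rangle$, where $1\leq i\leq n$, $0\leq j<m$, $k\geq0$, and $\nu$ runs over the multi-indices of degree at most $m$. Let $E_m$ be the quotient of $A\hot R_m\langle\zeta\rangle$ by the closed ideal generated by
\begin{equation}\label{eq:universal}
z_i^m+\sum_{j<m}\sum_{k\geq0}c_{ijk}\,\varpi^{\lfloor k/m\rfloor}\zeta^kz_i^j\qquad(1\leq i\leq n).
\end{equation}
Let $\Lambda_m$ be the compact set of lifts of all segments. The equations converge on a disc of radius greater than $1$, so the members of $\Lambda_m$ are interior.

Conversely, take an interior test path on $C\to X$, with $L$ algebraically closed. Choose a finite map $\varphi\colon C\to\D_L$. The image of the path avoids the Gauss point, so after a translation $|\varphi|\leq r<1$ on it. Each $z_i$ is integral over $\cO_L\langle\varphi\rangle$ \cite[\S6.3.4, Proposition 1]{BGR}. Multiplying the equations of integrality by powers of $z_i$, we may assume that they have a common degree $m$ with $r\leq|\varpi|^{1/m}$. In the variable $\zeta=\varpi^{-1/m}\varphi$ they are specializations of \eqref{eq:universal}. So we get a map $E_m\to\cO(C\cap\{|\zeta|\leq1\})$, and our path is equivalent to a path in $\cM(E_m^\sharp)$. By \ref{R5}, it is piecewise a reparametrized member of $\Lambda_m$.

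\step{2}{Cutting into short pieces}
Put $f_m=\sum c'_\nu z^\nu\in E_m$. As $\Lambda_m$ is compact, there is an integer $N_m$ such that along every member of $\Lambda_m$ the function $|f_m|$ varies by at most $1/m$ on intervals of length $1/N_m$. Substituting elements of $\cO_K$ for the $c'_\nu$ defines an endomorphism of $E_m$ over $A$. Extended to $E_m^\sharp$, it maps $\Lambda_m$ to itself and preserves the underlying paths in $[X]$. Hence the same bound holds for every $f\in\cO_K[z]$ of degree at most $m$.

Choose $A$-algebra maps $A^\sharp\to E_m^\sharp$. Let $\Lambda'_m$ be the compact set of paths in $\cM(A^\sharp)$ obtained from $\Lambda_m$ by restricting to the intervals $[i/N_m,(i+1)/N_m]$ and rescaling. Let $\Lambda$ be the union of the $\Lambda'_m$ and of the constant paths, which are also interior.

We claim that $\Lambda$ is compact. It is enough to treat an ultrafilter along which $m\to\infty$. Polynomials are dense in $A$, so by the choice of $N_m$ its image in $[X]$ converges uniformly to a constant path. By Lemma~\ref{lem:light} it converges to a lift of that path, which is constant. Thus $\Lambda$ is the required family.

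\step{3}{Spaces without boundary}
Such a space is covered by affinoid opens $U$ for which $[U]$ lies in the topological interior of $[U']$, with $U'$ an affinoid open. If an interior path on $C\to X$ lies over $[U]$, then it avoids the boundary of the affinoid $C\times_XU'$. So the family constructed for $U'$ works for $U$.
\end{proof}

\section{Coverings as local systems}

In this section we define the site $X_\cA$ and prove Theorems \ref{A} and \ref{B}.

\subsection{The site attached to a class of paths}

A \emph{pro-\'etale $X$-space} is a cofiltered pro-object $T=(W_i)$ of quasi-compact separated rigid spaces \'etale over $X$. As in \cite{BS}, we bound the size of the index categories by a large cardinal. This category has fiber products and finite coproducts. We put $|T|=\varprojlim|W_i|$. The \emph{pro-\'etale topology} is generated by the finite families which are jointly surjective on these spaces.

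For an \'etale sheaf $\cF_0$, the rule $T\mapsto\varinjlim\cF_0(W_i)$ is a pro-\'etale sheaf. Indeed, write a surjection $T'\to T$ levelwise as $W'_i\to W_i$. Replacing each $W_i$ by the image of $W'_i$ does not change $T$, and the sheaf condition is then a filtered colimit of \'etale ones. In particular, we get a fully faithful functor $Y\mapsto h_Y$ from \'etale $X$-spaces to pro-\'etale sheaves.

A \emph{lift} of a test path to $T$ is a compatible system of lifts to the $W_i$.

\begin{definition}
A family $\{T_j\to T\}$ is an \emph{$\cA$-cover} if finitely many of its members are jointly surjective, and every lift to $T$ of a path in $\cA$ lifts piecewise to the $T_j$. These families define the site $X_\cA$. The finite ones define the site $X_\cA^{\rm fin}$.
\end{definition}

Both conditions are stable under composition and base change. \'Etale covers are $\cA$-covers by Lemma~\ref{lem:etalelift}. So are cofiltered limits of finite \'etale surjections, since by Lemma~\ref{lem:lochomeo} the lifts of a path form an inverse system of non-empty finite sets.

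\subsection{Trivializing covers}

\begin{construction}
Let $S$ be a geometric family based on an affinoid open $U\subseteq X$. Consider the pairs $(W,\tau)$, where $W\to U$ is quasi-compact, separated and \'etale, and $\tau$ is a lift of $S$ to $W$. They form a category with finite limits, and so define a pro-\'etale space $T(S)$ to which $S$ lifts. If $U_1\subseteq U$ is an affinoid open and the image of $S$ contains $[U_1]$, then $T(S)\times_UU_1\to U_1$ is surjective by \ref{R3}.
\end{construction}

\begin{lem}\label{lem:hull}
Let $Y\to X$ be \'etale and partially proper. An isomorphism $Y_S\simeq\Sigma\times S$ induces, functorially, an isomorphism of $h_Y|_{T(S)}$ with the constant sheaf $\Sigma$.
\end{lem}

\begin{proof}
Each $\sigma\in\Sigma$ is a lift of $S$ to a quasi-compact open of $Y_U$, and so gives a map $T(S)\to Y$. If $\sigma\neq\sigma'$, then $(\sigma,\sigma')$ lands in the complement of the diagonal of $Y_U\times_UY_U$, which is clopen. So the two maps agree nowhere.

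It remains to show that these maps cover $Y'\times_UT(S)$ for every quasi-compact open $Y'\subseteq Y_U$. The compact set $Y'_S$ meets only finitely many sections $\sigma_1,\dots,\sigma_n$. Choose $(W,\tau)$ over which they are given by maps $W\to Y$. The complement of their graphs in $Y'\times_UW$ is clopen, so its image $O\subseteq W$ is a quasi-compact open. The image of $\tau$ in $[W]$ is compact and misses $[O]$. Hence $\tau$ factors through a quasi-compact open $W'\subseteq W$ disjoint from $O$. Over $W'$ the graphs cover $Y'\times_UW'$.
\end{proof}

We say that $T$ is \emph{trivializing} if there are a functor $F\colon\Cov_X^\cA\to\mathbf{Set}$ and isomorphisms of $h_Y|_T$ with the constant sheaf $F(Y)$, natural in $Y$. Taking stalks, we then have $F\simeq F_{\ov x}$ for every geometric point $\ov x$ which lifts to $T$.

\begin{prop}\label{prop:trivializing}
If $\cA$ is ample, then every affinoid open $U\subseteq X$ has an $\cA$-cover by trivializing objects. If $\cA$ is also bounded, then it has a finite one.
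\end{prop}

\begin{proof}
Finite open covers are $\cA$-covers, so we may shrink $U$.

\step{1}{A finite surjective family}
Let $\Lambda\times[0,1]$ be a family based on $U'\supseteq U$ as in Definition~\ref{def:ample}(1). Replace $\Lambda$ by the compact space of pairs consisting of $\lambda\in\Lambda$ and a $K$-embedding $\ov K\to\cH(\lambda,1)$. The endpoints then define a locally constant map $\Lambda\to U'(\ov K)$ with finite image. Let $\Lambda_{\ov x}$ be its fiber over $\ov x$. Over $\Lambda_{\ov x}\times\{1\}$, every $Y\in\Cov_X^\cA$ is naturally constant with value $F_{\ov x}(Y)$. By Lemma~\ref{lem:transport}, the same is true over $\Lambda_{\ov x}\times\{0\}$. By Lemma~\ref{lem:hull}, the objects $T(\Lambda_{\ov x}\times\{0\})\times_{U'}U$ are trivializing, and they are jointly surjective onto $U$ by \ref{R3}. Consequently every affinoid open of $X$ has a finite surjective family of trivializing objects.

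\step{2}{The general case}
Add to this family the objects $T(\gamma)$, for all $\gamma\in\cA$ based on $U$. They are trivializing by Lemma~\ref{lem:hull}, and up to isomorphism they form a set. A path in $\cA$ which lifts to $U$ is piecewise equivalent to one based on $U$. So we obtain an $\cA$-cover.

\step{3}{The bounded case}
Now let $\Lambda\times[0,1]$ be a family based on $U'\supseteq U$ as in Definition~\ref{def:ample}(2). By Step 1, choose finitely many trivializing $T_k$ which jointly surject onto $U'$. Let $\Lambda_k$ be the space of pairs consisting of $\lambda\in\Lambda$ and a lift of its starting point to $T_k$. It is an inverse limit of compact spaces, and the $\Lambda_k$ jointly surject onto $\Lambda$. Every $Y\in\Cov_X^\cA$ is naturally constant over $\Lambda_k\times\{0\}$, hence over $\Lambda_k\times[0,1]$. The base changes to $U$ of the $T_k$ and of the $T(\Lambda_k\times[0,1])$ form the required finite $\cA$-cover.
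\end{proof}

\subsection{Locally constant sheaves}\label{ss:loc}

\begin{thm}\label{thm:loc}
If $\cA$ is ample, then $Y\mapsto h_Y$ is an equivalence $\Cov_X^\cA\simeq\Loc(X_\cA)$. If $\cA$ is also bounded, then it is an equivalence $\Cov_X^\cA\simeq\Loc(X_\cA^{\rm fin})$.
\end{thm}

\begin{proof}
The functor is fully faithful, and it takes values in locally constant sheaves by Proposition~\ref{prop:trivializing}. Let $\cF$ be a locally constant sheaf on either site. Representing objects glue, so we work over an affinoid open $U$, with a cover $\{T_j\to U\}$ on whose members $\cF$ is constant.

\step{1}{The sheaf $\cF$ comes from the \'etale site}
Constant sheaves are the sheaves of locally constant functions on $|T|$, for our topology as well as for the pro-\'etale one. So the map from $\cF$ to its pro-\'etale sheafification is an isomorphism over each $T_j$, and hence an isomorphism. Let $T\to U$ be a surjective finite disjoint union of some of the $T_j$. For $T'=(W_i)$ over $U$ we have
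\[
\cF(T')=\operatorname{Eq}\bigl(\cF(T\times_UT')\rightrightarrows\cF(T\times_UT\times_UT')\bigr).
\]
Both terms on the right are sets of locally constant functions, so they turn cofiltered limits in $T'$ into colimits. Therefore $\cF(T')=\varinjlim\cF(W_i)$, and $\cF$ comes from an \'etale sheaf $\cF_0$.

\step{2}{The sheaf $\cF_0$ is representable}
The locus where two sections of $\cF_0$ agree is clopen, because it is so over $T$ and locally constant functions descend. The strict localization of $U$ at a geometric point is connected and maps to some $T_j$. Hence all specialization maps between stalks of $\cF_0$ are bijective, i.e.\ $\cF_0$ is overconvergent.

By \cite[\S8.2]{Hub96}, an overconvergent sheaf on an affinoid is pulled back from the site of partially proper \'etale spaces. By \ref{R1}, $\cF_0$ is therefore generated by sections $W\to\cF_0$, where $W$ is finite \'etale over an open $U_1\subseteq U$. The relation $W\times_{\cF_0}W$ is clopen in $W\times_{U_1}W$, so the image of $W$ is represented by a finite \'etale $U_1$-space. Subsheaves of representable \'etale sheaves are open subspaces, so these images glue to an \'etale space $Y$ representing $\cF_0$. It is separated because its diagonal is clopen, and universally specializing because $\cF_0$ is overconvergent. Thus it is partially proper.

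\step{3}{The space $Y$ lifts the paths in $\cA$}
A path $\gamma\in\cA$ lifts piecewise to an affinoid open, and then to some $T_j$. On such a piece, the constant sections of $h_Y|_{T_j}$ give continuous sections of $Y_\gamma$ which enumerate every fiber. So $Y_\gamma$ is piecewise constant, hence constant.
\end{proof}

\subsection{Tameness and compact generation}

Recall from \cite[\S7.2]{BS} that a pair $(\mathcal C,F)$ is an \emph{infinite Galois category} if:
\begin{itemize}
\item $\mathcal C$ has colimits and finite limits;
\item every object is a coproduct of connected objects, and a set of connected objects generates $\mathcal C$;
\item $F\colon\mathcal C\to\mathbf{Set}$ is faithful and conservative, and preserves colimits and finite limits.
\end{itemize}
It is \emph{tame} if $G=\Aut(F)$ acts transitively on $F(Y)$ for every connected $Y$. In that case $F$ identifies $\mathcal C$ with the category of discrete $G$-sets \cite[Theorem 7.2.5]{BS}.

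\begin{thm}\label{thm:tame}
Let $X$ be connected, let $\ov x$ be a geometric point, and let $\cA$ be ample. Then $(\Cov_X^\cA,F_{\ov x})$ is a tame infinite Galois category. If $X$ is quasi-compact and quasi-separated, then $\Aut(F_{\ov x})$ is topologically generated by a compact subset.
\end{thm}

\begin{proof}
Choose a cover $\{T_k\}$ of $X$ in $X_\cA$ by non-empty trivializing objects, with functors $F_k$. If a non-empty $T'$ maps to both $T_k$ and $T_l$, then each point of $|T'|$ gives an isomorphism $F_k\simeq F_l$. The isomorphism class of $F_k$ therefore descends to a locally constant function on $X$. As $X$ is connected and $\ov x$ lifts to some $T_k$, we may identify every $F_k$ with $F=F_{\ov x}$. The isomorphisms just described then form a set $\Omega$ of automorphisms of $F$.

Consider the colimit, or finite limit, of a diagram in $\Cov_X^\cA$, computed in sheaves. On each $T_k$ it is the constant sheaf whose value is the corresponding colimit or limit of the sets $F(Y)$. By Theorem~\ref{thm:loc}, the category $\Cov_X^\cA$ has colimits and finite limits, and $F$ preserves them. Since the $T_k$ cover, $F$ is faithful and conservative.

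A subset of $F(Y)$ is stable under $\Omega=\Omega^{-1}$ exactly when its characteristic function descends to a map $Y\to\{0,1\}$. Thus the stable subsets correspond to the clopen subspaces of $Y$. A monomorphism $Y'\to Y$ identifies $F(Y')$ with a stable subset, so it is a clopen embedding. Hence the connected objects are the topologically connected ones, and every object is the coproduct of its connected components. The connected objects have bounded cardinality by \cite[Lemma 3.6.8]{ALY}, so up to isomorphism they form a set. For connected $Y$, the group generated by $\Omega$ acts transitively on $F(Y)$. This proves the first assertion.

For the second, choose finitely many $T_k$ which jointly surject onto $X$, and define $\Omega$ using only these. The description of the stable subsets used only pro-\'etale descent, so it remains valid. Thus $\langle\Omega\rangle$ acts transitively on $G/H$ for every open subgroup $H$ of $G=\Aut(F)$, which means that it is dense. Finally, $\Omega$ is the image of the quasi-compact space $\coprod|T_k\times_XT_l|$ under a map $g$ to $G$. This map is continuous, since $t\mapsto g(t)y$ is locally constant for every $y\in F(Y)$.
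\end{proof}

\begin{cor}\label{cor:examples}
For every $X$, the category $\Cov_X$ is the category of local systems on $X_\cA$, where $\cA$ is the class of all test paths. If $\dim X\leq1$, one may use $X_\cA^{\rm fin}$ instead. If $X$ has no boundary and $\cA$ is the class of interior test paths, then $\Cov_X^\dagger\simeq\Loc(X_\cA^{\rm fin})$, and Theorem~\ref{thm:tame} applies to $\Cov^\dagger_X$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:loc} with Propositions \ref{prop:compare}, \ref{prop:ample} and \ref{prop:bounded}.
\end{proof}

\begin{rem}
Interior test paths are stable under all morphisms of rigid spaces, and their lifts along partially proper \'etale maps are piecewise interior. So $\Cov^\dagger$ is stable under pullback and composition. In particular, its fundamental group is functorial on connected spaces without boundary.
\end{rem}

\section{Non-existence of a finitary topology in higher dimension}

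In this section $K$ is algebraically closed of residue characteristic $p>0$, and $X$ is an affinoid of dimension at least two. Using the inverse function theorem at a smooth point of $X_{\rm red}$, we fix a map $\iota\colon\D^2\to X$ and functions $x,y\in\cO(X)$ which pull back to the two coordinates.

\begin{thm}\label{thm:nogo}
There is a geometric covering $Y_0\to X$ with the following property. Let $T$ be a pro-\'etale $X$-space such that $Y_0\times_XT$ is a disjoint union of clopen subspaces of $T$. Then there is an \'etale and partially proper map $Y'\to X$ with $Y'\times_XT\simeq\N\times T$ whose pullback along $\iota$ is not a geometric covering.
\end{thm}

The proof uses only that $T$ is quasi-compact. We build coverings in which a small perturbation of a given curve moves a point arbitrarily far. No quasi-compact $T$ can follow all these perturbations, and iterating gives a convergent sequence of curves whose limit $T$ cannot follow.

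\subsection{Tracks and Abhyankar covers}

Let $h$ be a power series bounded by $1$ which converges on the disc $\D(r)$, where $r\in|K^\times|$ and $r\leq1$. Put $\iota_h(\zeta)=\iota(\zeta,h(\zeta))$ and $\eta_t=\Phi(0,t)$. A \emph{track over $h$} in a finite \'etale cover $Z\to X$ is a lift to $[\iota_h^*Z]$ of the path $t\mapsto\eta_t$, $0\leq t\leq r$.

\begin{lem}\label{lem:tube}
Fix $Z$, $h$, and finitely many units on $Z$. For small $\varepsilon>0$, the pullback of $Z$ to the tube $\{|x|\leq r,\ |y-h(x)|\leq\varepsilon\}\subseteq\D^2$ is isomorphic to $\iota_h^*Z\times\D(\varepsilon)$, by a unique isomorphism of covers which is the identity over the graph of $h$. The absolute values of the given units depend only on the first factor.
\end{lem}

\begin{proof}
The space of isomorphisms is finite \'etale and has a section over $y=h(x)$. By Hensel's lemma the section extends to a tube, uniquely because the tube is connected. For small $\varepsilon$, each of the units differs from its restriction to the graph by a factor congruent to $1$.
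\end{proof}

So a track over $h$ can be \emph{transported} to a track over any $h'$ with $|h'-h|\leq\varepsilon$, without changing the absolute values of these units. By uniqueness, transport is transitive and commutes with maps of covers.

\begin{construction}\label{cons:abh}
Let $Z$ be an affinoid, $b\in\cO(Z)$, and $q$ a power of $p$. Put
\[
Z(b,q)=\Spa\bigl(\cO(Z)[v]/(v^{q+1}-bv+1)\bigr).
\]
Then $v$ is a unit and $v^q+v^{-1}=b$. Where $|b|\leq1$ we have $|v|=1$. Where $|b|>1$ we have either $|v|=|b|^{-1}$ or $|v|=|b|^{1/q}$. The first alternative defines a section over $\{|b|>1\}$, which we call the \emph{small section}.

The derivative of $v^q+v^{-1}$ is $-v^{-2}(1-qv^{q+1})$. Hence $Z(b,q)\to Z$ is finite \'etale once $|q|\max(1,\sup|b|)^2<1$. We always take $q$ this large.
\end{construction}

\begin{lem}\label{lem:switch}
Let $\lambda$ be a track in $Z$ on $[0,r]$, and let $b\in\cO(Z)$. Suppose that $|b(\lambda(0))|>1$ and that $|b(\lambda(t_1))|\leq1$ for some $t_1$. Then for all large $q$ the track lifts to a track $\lambda'$ in $Z(b,q)$ which starts in the small section and satisfies $|v(\lambda'(t))|\geq1$ for $t_1\leq t\leq r$.
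\end{lem}

\begin{proof}
Let $t_0$ be the first time at which $|b|\leq1$, and put $z=\lambda(t_0)$. Then $b$ maps $z$ to the Gauss point, so $\cH(z)$ has some finite degree $d$ over $\widehat{K(b)}$. By \ref{R4}, the set $\{t>t_0:|b(\lambda(t))|>1\}$ has a finite number $n$ of components. Neither $d$ nor $n$ depends on $q$. Take $q+1>dn$.

Lift $\lambda$ to a geometric family as in \S\ref{ss:sharp}. By Lemma~\ref{lem:lochomeo}, this family has $q+1$ disjoint lifts to $Z(b,q)$. One of them lies in the small section on $[0,t_0)$; let $z'$ be its underlying point at time $t_0$. The field $\cH(z')$ contains $\widehat{K(v)}$, which has degree $q+1$ over $\widehat{K(b)}$. So $[\cH(z'):\cH(z)]\geq(q+1)/d>n$, and more than $n$ of the lifts pass through $z'$.

On each of the $n$ components, exactly one lift lies in the small section. Hence some lift through $z'$ has $|v|\geq1$ on $[t_0,r]$. Follow the small section up to $t_0$ and this lift afterwards.
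\end{proof}

\subsection{The inductive construction}

For a finite \'etale cover $Z\to X$ and a unit $e$ on $Z$, let $I(Z,e)$ be the overconvergent open subset $\{|e|<1/2\}$. It is \'etale and partially proper over $X$.

\begin{definition}
A \emph{position} $\pi$ consists of a finite \'etale cover $Z\to X$ with units $e$ and $\xi$, a polynomial $h\in\cO_K[\zeta]$, a number $\varepsilon\leq1$ as in Lemma~\ref{lem:tube} for $e$ and $\xi$, and a track $\lambda$ over $h$ on $[0,1]$. We require that $\lambda$ starts in $I(\pi):=I(Z,e)$, and that
\[
|e(\lambda(t))|\geq1\quad\text{and}\quad|\xi(\lambda(t))|=t\qquad\text{for all $t$ near $1$.}
\]
A \emph{successor} of $\pi$ is a position $\pi'$, together with an $X$-morphism $Z'\to Z$ and a section $s$ of it over $I(\pi)$, such that:
\begin{itemize}
\item $|e'|\leq1/4$ on the image of $s$;
\item $|h'-h|\leq\varepsilon$ and $\varepsilon'\leq\varepsilon/2$;
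\item $\lambda'$ lies over the transport of $\lambda$ and starts in the image of $s$.
\end{itemize}
\end{definition}

Positions exist. Choose $c,\tau\in K$ with $0<2|c|<|\tau|<1$. Take $Z=X(x/c,q)$, $h=0$, and any track $\lambda$. For one exponent $\kappa\in\{-1,q\}$, the unit $\xi=cv^\kappa$ satisfies $|\xi(\lambda(t))|=\max(t,|c|)$ for all $t$. Put $e=\xi/\tau$.

\begin{prop}\label{prop:successors}
For every position $\pi$ there is a geometric covering $Y_\pi\to X$ which is an increasing union of open subspaces $I(\pi)\subseteq I_0\subseteq I_1\subseteq\cdots$, each contained in a quasi-compact open. For every $m$ there is a successor $\pi_m$ of $\pi$ such that $s\colon I(\pi)\to I(\pi_m)$ extends to an open immersion $I_m\to I(\pi_m)$ over $X$.
\end{prop}

\begin{proof}
\step{1}{A perturbation with unbounded slopes}
Choose $P=\sum a_k\zeta^k$ such that $1<|a_0|<|a_1|<\cdots$ converge to a real number $\rho$. Choose $c\in K^\times$ with $|c|\rho\leq\varepsilon$. The series $h+cP$ converges on the open unit disc, and we transport $\lambda$ to a track over it on $[0,1)$.

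Let $b=(y-h(x))/c+e^{-N}$, with $N$ so large that $|b|>1$ on $I(\pi)$. Put $Z_0=Z(b,q)$, $e_0=e$ and $I_0=I(Z_0,e_0)$. The small section embeds $I(\pi)$ in $I_0$. Let $\lambda_0$ be a lift of our track which starts in it. For $t$ near $1$ we have $|b(\lambda_0(t))|=|P(\eta_t)|>1$. So there is $\kappa\in\{-1,q\}$ such that the unit $w=v^\kappa$ satisfies $|w(\lambda_0(t))|=|P(\eta_t)|$ for $t$ near $1$.

Define functions on $[Z_0]$ by
\[
\alpha=-\log|\xi|,\qquad\beta=\log\rho-\log|w|.
\]
Choose $t_0<t_1<\cdots$ in $|K^\times|$ tending to $1$, with $t_0$ so close to $1$ that all the above formulas hold from $t_0$ on. Let $\alpha_j,\beta_j>0$ be the values of $\alpha,\beta$ at $\lambda_0(t_j)$. They tend to $0$, and
\[
\beta_j=\min_k\bigl(\log(\rho/|a_k|)+k\alpha_j\bigr).
\]
The minimizing index $k$ tends to infinity with $j$, so
\begin{equation}\label{eq:ratio}
\beta_j/\alpha_j\to\infty.
\end{equation}

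\step{2}{The tower}
For each $j$ choose units $u_{4j},\dots,u_{4j+3}$ on $Z_0$, each a constant times an integer power of $\xi$ or $w$, which have absolute value $1$ at $\lambda_0(t_j)$. Taking large exponents of the appropriate signs, we arrange that the four inequalities $|u_n|\leq4$ imply, respectively,
\begin{equation}\label{eq:gates}
\alpha\leq\tfrac32\alpha_j,\qquad\beta\geq\beta_j-\alpha_j,\qquad\alpha\geq\tfrac12\alpha_j,\qquad\beta\leq\beta_j+\alpha_j.
\end{equation}
Put $r_n=t_{\lfloor n/4\rfloor}$, and choose $N_n\geq1$ with $2^{N_n}\inf|u_n|\geq4$. Define inductively
\[
b_n=u_ne_n^{-N_n},\qquad Z_{n+1}=Z_n(b_n,q_n),\qquad I_{n+1}=I(Z_{n+1},e_{n+1}),
\]
where $e_{n+1}$ is the adjoined variable. On $I_n$ we have $|b_n|>4$. So the small section embeds $I_n$ in $I_{n+1}$, with $|e_{n+1}|\leq1/4$ on its image.

We impose two conditions on $q_n$. First, it is so large that $|e_{n+1}|^{N_{n+1}}\leq2$ everywhere. For the second, suppose that we have a track $\lambda_n$ in $Z_n$ which starts in $I_n$ and satisfies $|e_n(\lambda_n(r_n))|\geq1$, as is the case for $n=0$. Then $|b_n(\lambda_n(r_n))|\leq1$. By Lemma~\ref{lem:switch} on $[0,r_{n+1}]$, for large $q_n$ there is a lift $\lambda_{n+1}$ which starts in the small section and satisfies $|e_{n+1}(\lambda_{n+1}(r_{n+1}))|\geq1$. We extend it over $\lambda_n$ to $[0,1)$ and continue.

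Put $Y_\pi=\bigcup I_n$. It is \'etale and partially proper over $X$, and each $I_n$ lies in a quasi-compact open of $I_{n+1}$.

\step{3}{The space $Y_\pi$ is a geometric covering}
Let $\mu$ be a lift to $Y_\pi$ over $[0,1)$ of an injective path in a smooth curve $C\to X$. We omit the base change to $C$ from the notation. If $\mu$ stays in some $I_n$, then it converges in $Z_{n+1}$ by Lemma~\ref{lem:light}. The limit satisfies $|e_{n+1}|\leq1/4$, so it lies in $I_{n+1}$, and we are done.

Suppose that $\mu$ leaves every $I_n$. For large $n$, let $\sigma_n>0$ be the first time at which it leaves $I_{n+1}$. The sequence $\sigma_n$ is non-decreasing and tends to $1$. On $[0,\sigma_n)$, the path $\mu$ converges in $Z_{n+1}$ to a point with $|e_{n+1}|=1/2$. At this point $|b_n|=2$, so $|u_n|=2|e_n|^{N_n}\leq4$. As $u_n$ comes from $Z_0$, the four inequalities \eqref{eq:gates} hold along $\mu$ at the times $\sigma_{4j},\dots,\sigma_{4j+3}$, respectively.

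The image of $\mu$ in $Z_0$ extends to an arc, along which we view $\alpha$ and $\beta$ as functions of time. By \eqref{eq:gates} we have $\alpha(1)=\beta(1)=0$, and $\alpha$ takes positive values arbitrarily close to time $1$. By \ref{R6}, near time $1$ the function $\alpha$ is decreasing and $\beta=\theta\alpha$ for a constant $\theta$. For large $j$ we get
\[
\beta_j-\alpha_j\leq\beta(\sigma_{4j+1})\leq|\theta|\,\alpha(\sigma_{4j})\leq\tfrac32|\theta|\,\alpha_j.
\]
This contradicts \eqref{eq:ratio}.

\step{4}{The successors}
Fix $m$, and apply Lemma~\ref{lem:tube} to $Z_m$, $e_m$ and $h+cP$ on $\D(r_m)$. If $P'$ is a sufficiently long truncation of $P$, we may transport $\lambda_m|_{[0,r_m]}$ to a track over the polynomial $h'=h+cP'$. This track lies over the transport of $\lambda$, and has $|e_m|\geq1$ at time $r_m$. It starts in the image of $I(\pi)$, because that image is clopen in $Z_m\times_ZI(\pi)$ and the starting point moves in a disc over $I(\pi)$. Extend it to $[0,1]$ over the transport of $\lambda$.

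Put $Z'=Z_m(e_m^{-2},q)$, and let $e'$ be the adjoined variable. The small section embeds $I_m$ in $\{|e'|\leq1/4\}$. For large $q$, Lemma~\ref{lem:switch} gives a lift $\lambda'$ which starts in the small section and has $|e'|\geq1$ on $[r_m,1]$. Together with the pullback of $\xi$ and a small $\varepsilon'$, these data form $\pi_m$.
\end{proof}

\subsection{Proof of the theorem and consequences}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Start from one position $\pi^0$ and apply Proposition~\ref{prop:successors} repeatedly. This gives a countable tree of positions. Let $Y_0=\coprod Y_\pi$ be the disjoint union over this tree. It is a geometric covering.

Let $T$ be as in the statement. By a \emph{sheet} of an \'etale space we mean a section over a clopen subspace of $T$. Each $Y_\pi\times_XT$ is a disjoint union of sheets. We choose a branch $\pi^0,\pi^1,\dots$ of the tree as follows. Given $\pi=\pi^k$, the subspace $I(\pi)$ lies in a quasi-compact open of $Y_\pi$, so $I(\pi)\times_XT$ is covered by finitely many sheets. As $T$ is quasi-compact, all of these lie in some $I_m$. Put $\pi^{k+1}=\pi_m$.

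Let $Y=\bigcup_kI(\pi^k)$, the union being taken along the sections $s$. It is \'etale and partially proper over $X$. By construction, $Y\times_XT$ is a union of countably many sheets. Two sheets agree on a clopen set, so $Y\times_XT\simeq\coprod_{i\in\N}T_i$ with $T_i\subseteq T$ clopen. Since $T_i\sqcup(\N\times T)\simeq\N\times T$, the space $Y'=Y\sqcup(\N\times X)$ satisfies $Y'\times_XT\simeq\N\times T$.

The polynomials of the positions $\pi^k$ converge to some $h\in\cO_K\langle\zeta\rangle$, whose graph lies in all their tubes. Transport their tracks to $h$. We obtain compatible tracks $\lambda^k$ with $\lambda^{k+1}(0)=s(\lambda^k(0))$ and $\lambda^k(1)\notin I(\pi^k)$. Let $\sigma_k$ be the first time at which $\lambda^k$ leaves $I(\pi^k)$. Then $\lambda^{k+1}=s\circ\lambda^k$ on $[0,\sigma_k)$, and the bound $1/4$ gives $\sigma_{k+1}>\sigma_k$.

These tracks therefore glue to a lift of $t\mapsto\eta_t$ to $\iota_h^*Y$ over $[0,\sup\sigma_k)$. Its value at $\sigma_k$ is not in $I(\pi^k)$, so it lies in no compact set and does not extend. Hence $\iota^*Y'$ is not a geometric covering.
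\end{proof}

\begin{cor}\label{cor:strict}
\begin{enumerate}[(a)]
\item No finitary topology between the \'etale and the pro-\'etale topology of $X$ has $\Cov_X$ as its category of locally constant sheaves.
\item Ample bounded classes on $X$ exist, and $\Cov_X\subsetneq\Cov_X^\cA$ for each of them.
\item Let $X$ be closed in $\D^n$, and suppose that its intersection $X^\circ$ with the open unit polydisc has dimension at least two. Then $\Cov_{X^\circ}\subsetneq\Cov_{X^\circ}^\dagger$.
\end{enumerate}
\end{cor}

\begin{proof}
If $Y_0$ is constant on the members of a finite covering family, apply Theorem~\ref{thm:nogo} to their disjoint union. Then $Y'$ is locally constant but is not a geometric covering. This proves (a).

The pieces of the paths in the family of Proposition~\ref{prop:ample}, for $U=X$, generate an ample bounded class $\cA_0$. The rest of (b) follows from (a) and Theorem~\ref{thm:loc}.

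For (c), choose $\iota$ with image in $X^\circ$. Let $\cA$ be the union of $\cA_0$ and the class of interior test paths. It is ample, and it is bounded by Proposition~\ref{prop:bounded}. Applying the proof of (a) to $X_\cA^{\rm fin}$, we obtain $Y'\in\Cov_X^\cA$ such that $\iota^*Y'$ is not a geometric covering. Its restriction to $X^\circ$ lies in $\Cov^\dagger_{X^\circ}$ but not in $\Cov_{X^\circ}$.
\end{proof}

\end{document}
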